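\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\k}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Curvature estimates without concavity]{Curvature estimates without concavity for the asymptotic Plateau problem in $\mathbb{H}^{n+1}$}
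\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the asymptotic Plateau problem $f(\k)=\s$ in hyperbolic space for every convex boundary and for curvature functions $f$ that need not be concave. The class contains all the usual concave functions at every level, all elliptic functions at levels near $1$, and the special Lagrangian curvature in a range of subcritical phases. The solution is unique and smooth, and it satisfies the sharp estimate $\k_i<\nu^{n+1}$. The result comes from a regularity theorem for the fully nonlinear Loewner--Nirenberg problem on the complement of a convex body.
\end{abstract}

\maketitle

\section{introduction}\label{sec:1}

Throughout, $n\ge2$, and hyperbolic space is
\[
\H^{n+1}=\{(y,t):\ y\in\R^n,\ t>0\},\qquad g^{\H^{n+1}}=\frac{|dy|^2+dt^2}{t^2},
\]
with ideal boundary $\Sp^n=\R^n\cup\{\infty\}$. Fix a bounded domain $\Omega\subset\R^n$ and put $\Gamma=\partial\Omega\times\{0\}$. A $C^2$ hypersurface $\Sigma$ \emph{spans} $\Omega$ if it is the boundary in $\H^{n+1}$ of an open set $D$ lying on one side of it, where $D$ is bounded in $\R^{n+1}$ and the Euclidean closures satisfy
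\[
\overline\Sigma\setminus\Sigma=\Gamma,\qquad \overline D\cap\{t=0\}=\overline\Omega\times\{0\}.
\]
Such a hypersurface is complete. The graph of a positive function vanishing on $\partial\Omega$ is an example. Let $\nu$ be the Euclidean unit normal pointing out of $D$, and $\nu^{n+1}$ its last component. The hyperbolic principal curvatures $\k[\Sigma]=(\k_1,\dots,\k_n)$ are signed so that a horizontal plane with upward normal has $\k=\one:=(1,\dots,1)$.

By a \emph{curvature function} we mean a smooth symmetric function $f$ on an open convex symmetric set $U\subset\R^n$, with $f_i=\partial f/\partial\k_i>0$, normalized by $f(s\one)=s$. Given $\s\in(-1,1)$ with $\s\one\in U$, the asymptotic Plateau problem asks for $\Sigma$ with
\begin{equation}\label{plateau}
\k[\Sigma]\in U,\qquad f(\k[\Sigma])=\s,\qquad \Sigma\ \text{spans}\ \Omega .
\end{equation}
The basic example is $f=P_k^{1/k}$ on the G{\aa}rding cone $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$, where $P_k=\s_k/\binom nk$ is the normalized elementary symmetric polynomial.

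The cases $k=1$ and $k=n$ are treated in \cite{GS1} and \cite{RS}, and general locally convex solutions in \cite{GSX}. For mean-convex $\Omega$, Guan--Spruck \cite{GS2} solved \eqref{plateau} for a large class of concave $f$ when $\s>\s_0\approx0.37$. For $P_k$ and the full range $(0,1)$, Lu \cite{Lu} settled $k=n-1$, Wang \cite{W1} settled $k=2$, and Hong--Zhang \cite{HZ} bounded the curvature of semi-convex solutions. Mei--Yan \cite{MY} and Wang \cite{W2} have now settled all $k$, and Shi--Sui \cite{SS} treated $p$-convex hypersurfaces.

All these works concern concave $f$. Concavity controls the third-order terms in the curvature estimate, and it is needed again for the Evans--Krylov theorem. Our aim is to solve \eqref{plateau} for convex boundaries under a much weaker condition, in which curvature is measured from that of a horosphere.

\begin{defn}
A curvature function $f$ is \emph{horo-concave at level $\s$} if
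\[
\mathcal R=\Big\{\Big(\frac1{1-\k_1},\dots,\frac1{1-\k_n}\Big):\ \k\in U,\ \max_i\k_i<1,\ f(\k)\ge\s\Big\}
\]
is a closed convex subset of $\R^n$.
\end{defn}

Our main result requires neither smoothness nor strict convexity of the boundary.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded convex domain, and let $f$ be horo-concave at level $\s\in(-1,1)$. Then \eqref{plateau} has exactly one solution $\Sigma$. It is smooth, $\k[\Sigma]$ stays in a compact subset of $U$, and
\begin{equation}\label{estimate}
\s\le\max_i\k_i<\nu^{n+1}\le1\qquad\text{on }\Sigma .
\end{equation}
Together with $\overline\Omega\times\{0\}$, it bounds a convex body of $\R^{n+1}$. If $\s\ge0$, it is the graph of a function $u\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ with $D^2u<0$.
\end{thm}

The hypothesis holds in the following cases.

\begin{prop}\label{examples}
A curvature function $f$ is horo-concave at level $\s$ if any one of the following holds.
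\begin{enumerate}[\rm(a)]
\item $U$ is a cone with $\Gamma_n\subset U\subset\Gamma_1$, $f$ is concave and tends to $0$ at $\partial U$, and $0<\s<1$.
\item $f$ is arbitrary, $\one\in U$, and $f(1,\dots,1,1-\delta)<\s<1$. Here $\delta>0$ is any number such that $[1-\delta,1]^n\subset U$ and $(f_{ij})\le\frac2\delta\diag(f_i)$ on this cube.
\item $f=\tan\big(\frac1n\sum\arctan\k_i\big)$ on $\R^n$, and the phase $\theta=n\arctan\s$ lies in $[\frac{(n-3)\pi}4,\frac{n\pi}4)$.
\item $f=\tanh\big(\frac1n\sum\operatorname{artanh}\k_i\big)$ on $(-1,1)^n$, and $|\s|<1$.
\end{enumerate}
\end{prop}

A number $\delta$ as in (b) always exists. So every elliptic $f$ defined near $\one$ is covered, on a range of $\s$ that does not depend on $\Omega$. In (c), all the phases are below the critical value $(n-2)\pi/2$ when $n\ge4$, so the level sets of $f$ are not convex \cite{Yuan}.

For $P_k$ the theorem gives semi-convexity, and the curvature bound of \cite{HZ}, with optimal constants.

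\begin{cor}\label{corPk}
Let $\Omega$ be a bounded convex domain, $1\le k\le n$ and $0<\s<1$. The hypersurface spanning $\Omega$ with $\k\in\Gamma_k$ and $P_k(\k)=\s$ satisfies
\[
\frac{n\s-n+k}{k}<\k_i<1,\qquad 1\le i\le n,
\]
and neither constant can be improved. In particular, it is locally strictly convex in $\H^{n+1}$ if $\s\ge1-k/n$.
\end{cor}

Theorem \ref{main} is derived from a theorem about conformal metrics $g=w^{-2}|dx|^2$ on subdomains of $\Sp^n$. Put
\[
B[w]=|Dw|^2I-2wD^2w .
\]
For $n\ge3$ this is $-2g^{-1}A_g$, where $A_g$ is the Schouten tensor. We call $\C\subset\R^n$ \emph{elliptic} if it is nonempty, closed, convex and symmetric, $0\notin\C$, and $\partial\C$ is a smooth hypersurface whose inner normals have positive components. We write $\lambda(M)$ for the eigenvalues of $M$.

\begin{thm}\label{conformal}
Let $\Omega\subset\R^n$ be a bounded convex domain, $E=\Sp^n\setminus\overline\Omega$, and let $\C$ be elliptic. There is exactly one smooth conformal metric $g=w^{-2}|dx|^2$ on $E$ with
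\begin{equation}\label{LN}
\lambda(B[w])\in\partial\C\quad\text{in }E,\qquad w\to0\quad\text{at }\partial\Omega .
\end{equation}
This metric is complete. Extended by zero, $w$ is convex on $\R^n$, and $D^2w>0$ on $\R^n\setminus\overline\Omega$.
\end{thm}

Smoothness on $E$ includes smoothness at the point $\infty$. For $\C=\{\lambda\in\Gamma_k:P_k(\lambda)\ge1\}$, \eqref{LN} is the $\s_k$-Loewner--Nirenberg problem. On a smooth domain that problem has a unique viscosity solution \cite{GLN}. For $k\ge2$ the solution is not $C^1$ if the boundary is disconnected \cite{LN,LNX}, so there is no general second derivative estimate.

\begin{cor}\label{both}
Let $\Omega\subset\R^n$ be a bounded convex domain and $1\le k\le n$. Both components of $\Sp^n\setminus\partial\Omega$ carry smooth complete conformal metrics with $\lambda(B)\in\Gamma_k$ and $P_k(\lambda(B))=1$.
\end{cor}

\begin{rem}
The closest earlier result is due to Wu \cite{Wu}. Answering a question of Li--Nguyen \cite{LN}, he proved the part of Corollary \ref{both} concerning the bounded component. Here that part is one special case of Theorem \ref{main}. For minimal graphs over convex domains, the concavity of $u$ is due to Han--Shen--Wang \cite{HSW}.
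\end{rem}

\begin{rem}
Theorem \ref{main} says nothing about non-convex boundaries, and so does not replace \cite{GS2,MY,W2}. In the generality considered here, mean convexity would not suffice. For the function in Proposition \ref{examples}(d) one has $\k_i<1$, so every critical point of a graphical solution is a nondegenerate maximum. By Morse theory $\Omega$ is then contractible. Hence there is no graphical solution over a thin tube around a circle in $\R^n$, $n\ge3$, although the tube is mean-convex. We do not know whether horo-concavity is necessary.
\end{rem}

The proof does not estimate the largest curvature by a test function, and it uses no boundary estimates. We describe $\Sigma$ as an envelope of horospheres, following Epstein \cite{Ep} and Espinar--G\'alvez--Mira \cite{EGM}. Horo-concavity then becomes convexity of $\C$. The least supersolution $w$ of \eqref{LN} is convex, by the envelope method of Korevaar, Kennington and Alvarez--Lasry--Lions \cite{Ko,Ke,ALL}. Convexity gives the bound $B[w]\le|Dw|^2I$, and this yields smoothness except at $\infty$, which corresponds to the top of $\Sigma$.

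The main difficulty is at that point, where the bound degenerates. We first prove $D^2w>0$ by a constant rank argument in the manner of \cite{CF,KL,BG}. This lets us repeat the envelope construction in another M\"obius chart, in which $\infty$ is an ordinary point. The use of automorphisms to bound second derivatives goes back to Bedford--Taylor \cite{BT}.

Section \ref{sec:2} contains the correspondence between metrics and hypersurfaces, the proof of Proposition \ref{examples}, and three lemmas about equation \eqref{LN}. The theorems and corollaries are proved in Section \ref{sec:3}.

\section{Preliminaries}\label{sec:2}

\subsection{Hypersurfaces in hyperbolic space}

Let $\Sigma$ have Euclidean position $X$ and height $u$, and let $k_i$ be the eigenvalues of $d\nu$ with respect to $dX$. Thus $k_i>0$ on a sphere with its outer normal. Then
\begin{equation}\label{relation}
\k_i=\nu^{n+1}-uk_i ;
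\end{equation}
see \cite{GS2}. The strict inequality in \eqref{estimate} therefore says that all $k_i>0$.

By a \emph{chart} of $\Sp^n$ we always mean a M\"obius chart. Under a change of chart $x=\phi(x')$, the metric $w^{-2}|dx|^2$ is represented by $|\phi'|^{-1}w\circ\phi$, where $|\phi'|$ is the conformal factor. All the functions $w,v,\varphi,\ell$ below are understood to transform by this rule. Inequalities between them, their zeros, their semicontinuity and their smoothness then make sense on all of $\Sp^n$. For instance, in the chart given by inversion in the unit sphere, a continuous $w$ takes the value $\lim_{x\to\infty}w(x)/|x|^2$ at the point $\infty$.

We call $\ell=a+b\cdot x+c|x|^2$ a \emph{spherical function}. It satisfies
\begin{equation}\label{spherical}
B[\ell]=(|b|^2-4ac)I .
\end{equation}
Inversion exchanges $a$ and $c$, so this class of functions and the number $|b|^2-4ac$ are M\"obius invariant. A spherical function is affine in a chart exactly when it vanishes at the point at infinity of that chart. If $\ell$ agrees with $w$ to first order at a point, then $B[w]=B[\ell]-2wD^2(w-\ell)$ there. It follows that $\lambda(B[w])$ does not depend on the chart.

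To a point $Z=(y,t)\in\H^{n+1}$ we associate the spherical function
\[
\ell_Z(x)=\frac{|x-y|^2+t^2}{2t}.
\]
The map $Z\mapsto\ell_Z$ commutes with the action of the M\"obius group.

\begin{lem}\label{epstein}
Let $w$ be smooth and positive on an open subset of $\Sp^n$. For each $x$ there is exactly one point $X(x)\in\H^{n+1}$ such that $\ell_{X(x)}$ agrees with $w$ to first order at $x$. For $x\in\R^n$ and $q=Dw(x)$, it is given by
\begin{equation}\label{Xnu}
X=(x,w)-w\nu,\qquad \nu=\frac{(2q,\ |q|^2-1)}{1+|q|^2}.
\end{equation}
The map $X$ is an immersion exactly where $-1$ is not an eigenvalue of $B[w]$. There $\nu$ is the normal whose hyperbolic geodesic ends at $x$, and with $\lambda=\lambda(B[w])$,
\begin{equation}\label{kappa}
\k_i=\frac{\lambda_i-1}{\lambda_i+1},\qquad \nu^{n+1}-\k_i=\frac2{1+\lambda_i}-\frac2{1+|q|^2}.
\end{equation}
\end{lem}

\begin{proof}
The conditions $\ell_{(y,t)}(x)=w$ and $(x-y)/t=q$ give $t=2w/(1+|q|^2)$ and $y=x-tq$, which is \eqref{Xnu}. So $X$ lies on the horosphere with Euclidean center $(x,w)$ and radius $w$, and $\nu$ is its inner normal. The linear map
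\[
J\xi=(\xi,0)-\frac{2q\cdot\xi}{1+|q|^2}(q,-1)
\]
is an isometry from $\R^n$ onto $\nu^\perp$. Differentiating \eqref{Xnu} gives
\[
d\nu=J\,\frac{2D^2w}{1+|q|^2},\qquad dX=J-w\,d\nu=J\,\frac{I+B[w]}{1+|q|^2}.
\]
This proves the statement about immersions. It also gives
\[
tk_i=\frac{2(|q|^2-\lambda_i)}{(1+|q|^2)(1+\lambda_i)}=\frac2{1+\lambda_i}-\frac2{1+|q|^2}.
\]
Since $\nu^{n+1}=1-2/(1+|q|^2)$, formula \eqref{kappa} follows from \eqref{relation}.
\end{proof}

By invariance, the statement about immersions and the first formula in \eqref{kappa} also hold at $x=\infty$. At that point $\nu=(0,\dots,0,1)$.

\subsection{Symmetric functions}

Let $\C$ be elliptic. It is an intersection of half-spaces with positive normals, so it is stable under adding vectors with nonnegative components. The diagonal meets $\partial\C$ at a single point $\beta\one$, and $\beta>0$ because $0\notin\C$. By symmetry the normal there is parallel to $\one$, so $\C\subset\{\sum\lambda_i\ge n\beta\}$. For a symmetric matrix $M$, put
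\[
G(M)=\sup\{s:\ \lambda(M)-s\one\in\C\}.
\]
By the implicit function theorem and the standard properties of symmetric functions of eigenvalues, $G$ is smooth and concave on the space of all symmetric matrices. Its derivative $(G^{ij})$ is positive definite, and it is diagonal when $M$ is. Moreover,
\begin{equation}\label{G}
G(M+sI)=G(M)+s,\qquad G(sI)=s-\beta,\qquad G(M)\le\tfrac1n\tr M-\beta .
\end{equation}
The equation in \eqref{LN} reads $G(B[w])=0$.

Suppose now that $f$ is horo-concave at level $\s$, and put
\begin{equation}\label{Cf}
\C_f=2\mathcal R-\one=\Big\{\Big(\frac{1+\k_i}{1-\k_i}\Big)_{i}:\ \k\in U,\ \max_i\k_i<1,\ f(\k)\ge\s\Big\}\subset(-1,\infty)^n .
\end{equation}
Since $\C_f$ is closed and $U$ is open, $\partial\C_f$ is exactly the image of $\{f=\s,\ \max_i\k_i<1\}$. It is smooth with positive inner normals, and it meets the diagonal at $\beta=\frac{1+\s}{1-\s}>0$. Thus $\C_f$ is elliptic.

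\begin{proof}[Proof of Proposition \ref{examples}]
Write $\k_i=1-1/\rho_i$.

(a) The set $\{f\ge\s\}$ is closed, convex and stable under increasing the coordinates. Since $1-1/\rho$ is concave for $\rho>0$, the set $\mathcal R$ is convex. If $\k\in\Gamma_1$ and $\max_i\k_i<1$, then $\k_i>1-n$, so $\rho_i>1/n$. Hence $\mathcal R$ is closed.

(b) If $\k\in U$ and $\max_i\k_i<1$, then $f$ decreases along the segment from $\one$ to $\k$. So $f(\k)\ge\s$ forces $\k$ to lie in the cube. Thus $\mathcal R$ is a superlevel set of the function $\rho\mapsto f(\k)$ on $[1/\delta,\infty)^n$. This function is concave, because its Hessian is $\rho_i^{-2}\rho_j^{-2}(f_{ij}-2\rho_if_i\delta_{ij})$.

(c) For $\k<1$ we have $\arctan\frac{1+\k}{1-\k}=\arctan\k+\frac\pi4$. Put $\Theta=\theta+\frac{n\pi}4$, so that $\Theta\ge\frac{(n-1)\pi}2-\frac\pi4$. The inequality $\sum\arctan\lambda_i\ge\Theta$ forces every $\lambda_i>-1$. Hence $2\mathcal R-\one=\{\lambda\in\R^n:\sum\arctan\lambda_i\ge\Theta\}$. This set is closed, and it is convex because $\Theta\ge\frac{(n-2)\pi}2$ \cite{Yuan}.

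(d) Here $2\mathcal R-\one=\{\lambda\in\Gamma_n:\prod\lambda_i\ge\beta^n\}$ with $\beta=\frac{1+\s}{1-\s}$.
\end{proof}

\subsection{Viscosity solutions}

Fix $\Omega$, $E$ and $\C$ as in Theorem \ref{conformal}. A lower semicontinuous function $v\ge0$ is a \emph{supersolution} on an open set if $G(B[\varphi])\ge0$ at every point where a smooth function $\varphi$ touches $v$ from below. Subsolutions are defined by touching from above and reversing the inequality. A supersolution is positive, since otherwise $\varphi=0$ would touch it, while $G(0)=-\beta$. Let
\[
\mathcal S=\big\{v:\Sp^n\to[0,\infty)\ \text{lower semicontinuous}:\ v=0\text{ on }\overline\Omega,\ v\text{ is a supersolution in }E\big\}.
\]

Let $v\in\mathcal S$ and $p\in E$, and choose a chart whose point at infinity is $p$. Let $v^p$ be the largest convex function below $v$ in this chart, and set $v^p(p)=v(p)$. Two such charts differ by a similarity, so $v^p$ depends only on $v$ and $p$.

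\begin{lem}\label{envelope}
The function $v^p$ is lower semicontinuous on $\Sp^n$, satisfies $0\le v^p\le v$, and is a supersolution on $\{v^p>0\}$.
\end{lem}

\begin{proof}
We work in the chosen chart, where $v^p$ is finite and convex, hence continuous. For $0<a<v(p)$, lower semicontinuity gives $v\ge a|x|^2-C_a$, and the same bound holds for $v^p$. So $v^p$ is lower semicontinuous at $p$. A function touching $v^p$ from below at $p$ also touches $v$ there.

Now let $\varphi$ touch $v^p$ from below at $x\in\R^n$, where $h:=v^p(x)>0$. Put $q=D\varphi(x)$ and $M=D^2\varphi(x)$. Since $v$ is lower semicontinuous and superlinear, there are points $x_1,\dots,x_m$ and weights $t_i>0$ with
\[
\sum t_i=1,\qquad \sum t_ix_i=x,\qquad \sum t_iv(x_i)=h .
\]
Let $\Phi(y_1,\dots,y_m)=\varphi(\sum t_iy_i)$. Then $\sum t_iv(y_i)-\Phi$ has a local minimum at $(x_1,\dots,x_m)$. By the theorem on sums \cite[Theorem 3.2]{CIL}, for each $\varepsilon>0$ there are matrices $M_i$ such that $(q,M_i)$ lies in the closed second-order subjet of $v$ at $x_i$, and
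\[
\diag(t_1M_1,\dots,t_mM_m)\ge D^2\Phi-\varepsilon(D^2\Phi)^2 .
\]
Put $s_i=v(x_i)/h$, so that $\sum t_is_i=1$. Evaluating on the vectors $(s_1\xi,\dots,s_m\xi)$ gives $M\le\sum t_is_i^2M_i+C\varepsilon I$, with $C$ independent of $\varepsilon$. Therefore
\[
B[\varphi](x)=|q|^2I-2hM\ \ge\ \sum_it_is_i\big(|q|^2I-2v(x_i)M_i\big)-2Ch\varepsilon I .
\]
If $s_i\ne0$, then $x_i\in E$, and so $G(|q|^2I-2v(x_i)M_i)\ge0$. Concavity and monotonicity of $G$ give $G(B[\varphi](x))\ge-2Ch\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{regularity}
If $w$ is convex on a ball of some chart, and is both a subsolution and a supersolution there, then it is smooth on that ball.
\end{lem}

\begin{proof}
The function $w$ is positive and locally Lipschitz. By the last relation in \eqref{G}, it satisfies $2w\Delta w\le n|Dw|^2$ in the viscosity sense. So locally $\Delta w\le C$ in the viscosity sense, and hence in the sense of distributions. The distributional Hessian of $w$ is nonnegative and has bounded trace, so $w\in C^{1,1}_{\rm loc}$. In particular, $G(B[w])=0$ almost everywhere.

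On a smaller ball we have $|B[w]|\le L$ almost everywhere, for some $L$. The function
\[
\widetilde G(M)=\inf_{|M_0|\le L}\big\{G(M_0)+G^{ij}(M_0)(M-M_0)_{ij}\big\}
\]
is concave and uniformly elliptic, and it equals $G$ on $\{|M|\le L\}$. So $w$ is a strong solution, and hence a viscosity solution, of
\[
\widetilde G\big(a(x)I-b(x)D^2w\big)=0,
\]
where $a=|Dw|^2$ and $b=2w>0$ are Lipschitz. The Evans--Krylov theorem and Caffarelli's perturbation theorem \cite[Theorems 6.6 and 8.1]{CC} give $w\in C^{2,\alpha}_{\rm loc}$. Schauder theory then gives smoothness.
\end{proof}

\begin{lem}\label{rank}
Let $w>0$ be a smooth solution of $G(B[w])=0$ on a connected open subset of $\R^n$, with $D^2w\ge0$. Then the least eigenvalue $m$ of $D^2w$ is either positive everywhere or identically zero.
\end{lem}

\begin{proof}
Let a smooth function $\psi$ touch $m$ from below at a point. Rotate the coordinates so that at this point
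\[
D^2w=\diag(m_1,\dots,m_n),\qquad m_1=\dots=m_\mu<m_{\mu+1}\le\dots\le m_n .
\]
By \cite[Lemma 5]{BCD}, whose proof applies to any smooth field of symmetric matrices, we have
\begin{equation}\label{BCD}
w_{abi}=\psi_i\delta_{ab}\quad(a,b\le\mu),\qquad \psi_{ii}\le w_{11ii}-2\sum_{j>\mu}\frac{w_{1ji}^2}{m_j-m_1}
\end{equation}
for every $i$. The matrix $(G^{ij})$ is diagonal at the point. Put
\[
e=m_1+|D\psi|,\qquad Q=\sum_{j>\mu}G^{jj}m_j,\qquad T=\sum_{j>\mu}G^{jj}w_{1jj}.
\]
The constants in $O(e)$ below are locally uniform and do not depend on $\psi$. By \eqref{BCD},
\[
\partial_1|Dw|^2=2w_1m_1=O(e),\qquad \partial_{11}|Dw|^2=2m_1^2+2Dw\cdot D\psi=O(e).
\]
Differentiating the equation once in $x_1$ gives
\begin{equation}\label{first}
w_1Q+wT=O(e).
\end{equation}
Differentiating it twice and using the concavity of $G$ gives
\[
0\le\sum_iG^{ii}\big(\partial_{11}|Dw|^2-2m_1m_i-4w_1w_{1ii}-2ww_{11ii}\big).
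\]
With $\tau=-w_1/w$, this becomes
\begin{equation}\label{second}
\sum_iG^{ii}w_{11ii}\le2\tau T+O(e).
\end{equation}
For $j>\mu$ we have $0<m_j-m_1\le m_j$, and so
\[
\frac{w_{1jj}^2}{m_j-m_1}\ge\frac{w_{1jj}^2}{m_j}\ge2\tau w_{1jj}-\tau^2m_j .
\]
Combining this with \eqref{BCD}, \eqref{second} and \eqref{first}, we obtain
\[
\sum_iG^{ii}\psi_{ii}\le2\tau T-4\tau T+2\tau^2Q+O(e)=-\frac{2\tau}{w}(wT+w_1Q)+O(e)=O(e).
\]
Thus $m\ge0$ locally satisfies $G^{ij}m_{ij}\le C(m+|Dm|)$ in the viscosity sense. The strong maximum principle finishes the proof.
\end{proof}

\section{proof of the theorems}\label{sec:3}

\subsection{Proof of Theorem \ref{conformal}}

Let $d(x)=\operatorname{dist}(x,\Omega)$ and $E_0=\R^n\setminus\overline\Omega$. For an open ball $V=B_r(z)$, put
\[
\ell_V=\sqrt\beta\,\frac{|x-z|^2-r^2}{2r}.
\]
By \eqref{spherical}, $B[\ell_V]=\beta I$.

\medskip
\textbf{Step 1. The least supersolution.} If $V\subset\Omega$, the function equal to $\ell_V$ on $E$ and to $0$ on $\overline\Omega$ belongs to $\mathcal S$.

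If $V\supset\overline\Omega$, then every $v\in\mathcal S$ satisfies $v\ge\ell_V$. Otherwise $\ell_V/v$ would attain a maximum $s>1$ on the compact set $\Sp^n\setminus V$, necessarily at an interior point. Then $\ell_V/s$ would touch $v$ from below, whereas $G(B[\ell_V/s])=\beta/s^2-\beta<0$. Letting $V$ tend to the supporting half-spaces of $\Omega$, we also obtain $v\ge\sqrt\beta\,d$.

Let $w$ be the lower semicontinuous envelope of $\inf_{v\in\mathcal S}v$. By \cite[Lemma 4.2]{CIL}, it is a supersolution in $E$. So $w$ is the least element of $\mathcal S$.

The function $w$ is a subsolution on every open subset of $E$ on which it is continuous. Indeed, suppose that $\varphi$ touches $w$ from above at $x_0$ and that $G(B[\varphi](x_0))>0$. Choose a small $\varepsilon>0$, a small ball around $x_0$, and then a small $\eta>0$. On that ball replace $w$ by $\min\{w,\varphi+\varepsilon|x-x_0|^2-\eta\}$. This gives a smaller element of $\mathcal S$, which is impossible.

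Next we claim that
\begin{equation}\label{growth}
\sqrt\beta\,d\le w\le Cd(1+d)\qquad\text{on }\R^n .
\end{equation}
Only the upper bound remains to be proved. Fix a ball $B_r(z)\subset\Omega$. Given $x\in E_0$, let $x_0$ be the nearest point of $\overline\Omega$ and let $\tau=\min\{d(x),1\}$. By convexity, $V=(1-\tau)x_0+\tau B_r(z)$ lies in $\Omega$. Hence
\[
w(x)\le\ell_V(x)\le\sqrt\beta\,\frac{(d(x)+\tau\operatorname{diam}\Omega)^2}{2\tau r},
\]
and \eqref{growth} follows.

\medskip
\textbf{Step 2. Convexity and smoothness on $E_0$.} Apply Lemma \ref{envelope} with $p=\infty$. Since $d$ is convex, $w^\infty\ge\sqrt\beta\,d$. So $w^\infty$ is positive on $E$ and belongs to $\mathcal S$. By minimality $w=w^\infty$; that is, $w$ is convex on $\R^n$. By Step 1 and Lemma \ref{regularity}, it is a smooth solution on $E_0$.

The function $w$ grows quadratically and is Lipschitz near $\overline\Omega$. Hence for every large $q\in\R^n$, the function $w-q\cdot x$ attains its minimum in $E_0$. So $Dw(E_0)$ has positive measure, and $\det D^2w\not\equiv0$ by Sard's theorem. Since $E_0$ is connected, Lemma \ref{rank} gives
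\begin{equation}\label{strict}
D^2w>0\qquad\text{on }E_0 .
\end{equation}

\medskip
\textbf{Step 3. Smoothness at $\infty$.} Choose $R$ with $\overline\Omega\subset V:=B_R(0)$, and let $A=\{R\le|x|\le2R\}$. There is $\delta>0$ such that
\begin{equation}\label{gap}
w(x)\ge w(z)+Dw(z)\cdot(x-z)+\delta|x-z|^2\qquad\text{for all }z\in A,\ x\in\Sp^n .
\end{equation}
For $|x-z|\le r_0$, with $r_0$ small, this follows from \eqref{strict}. By convexity, the difference between $w$ and its tangent plane at $z$ is then at least $c|x-z|$ for $|x-z|\ge r_0$. This gives \eqref{gap} on bounded sets. For large $x$, and at $x=\infty$, it follows from $w\ge\ell_V$.

For $p\in\R^n$ with $|p|>2R$ and for $z\in A$, put
\[
\ell^z(x)=w(z)+Dw(z)\cdot(x-z)+c(z)|x-z|^2,\qquad c(z)=-\frac{w(z)+Dw(z)\cdot(p-z)}{|p-z|^2}.
\]
Fix $p$ so far away that $|c(z)|\le\delta$ for all $z\in A$. Then $\ell^z\le w$ on $\Sp^n$, with equality at $z$. Also $\ell^z(p)=0$, so $\ell^z$ is affine in a chart that sends $p$ to infinity. Consequently
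\[
w^p=w\qquad\text{on }A .
\]

The zero set of $w^p$ is convex in that chart, and hence connected. It contains $\overline\Omega$ and does not meet $A$, so it lies in $V$. By Lemma \ref{envelope}, $w^p$ is a supersolution on $O=\{|x|>R\}\cup\{\infty\}$. The function
\[
\widetilde w=\begin{cases}w&\text{on }\{|x|<2R\},\\ w^p&\text{on }O\end{cases}
\]
is well defined, belongs to $\mathcal S$, and satisfies $\widetilde w\le w$. By minimality, $w=w^p$ on $O$.

In the chart sending $p$ to infinity, the original point $\infty$ is a finite point, and we have shown that $w$ is convex near it. By Step 1 and Lemma \ref{regularity}, $w$ is a smooth solution there. Thus $w$ solves \eqref{LN} on all of $E$, and the metric is complete by \eqref{growth}.

\medskip
\textbf{Step 4. Uniqueness.} Let $w,\widetilde w$ be two smooth solutions, extended by zero, and assume $0\in\Omega$. The function $w_s(x)=s\,w(x/s)$ solves \eqref{LN} for the domain $s\Omega$. Since $w_s\le C|x|^2/s$, we have $w_s\le\widetilde w$ for large $s$. Let $s\ge1$ be the least value for which this holds.

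If $s>1$, the closure of $sE$ is a compact subset of $E$, and $w_s=\widetilde w$ at some point of it. This point is not on $\partial(sE)$, where $w_s=0<\widetilde w$. The strong maximum principle gives $w_s\equiv\widetilde w$ on $sE$, which fails near $\partial(sE)$. Hence $w\le\widetilde w$, and by symmetry $w=\widetilde w$. \qed

\subsection{Proof of Theorem \ref{main}}

We first pass from the metric to a hypersurface.

\begin{lem}\label{embedding}
Let $\C\subset(-1,\infty)^n$ be elliptic, let $w$ be the solution in Theorem \ref{conformal}, and let $X$ be the map of Lemma \ref{epstein}. Then $X$ embeds $E$ as a hypersurface $\Sigma$ spanning $\Omega$, and
\[
\frac{\beta-1}{\beta+1}\le\max_i\k_i<\nu^{n+1}.
\]
Moreover, $\Sigma=\partial\K\cap\H^{n+1}$ for a convex body $\K\subset\{t\ge0\}$ with $\K\cap\{t=0\}=\overline\Omega\times\{0\}$.
\end{lem}

\begin{proof}
All the eigenvalues $\lambda_i$ of $B[w]$ exceed $-1$, so $X$ is an immersion. On $E_0$ we have $\lambda_i<|Dw|^2$ by \eqref{strict}, so $\k_i<\nu^{n+1}$ by \eqref{kappa}. At $\infty$ we have $\k_i<1=\nu^{n+1}$. Thus all the Euclidean curvatures $k_i$ are positive. Since $\sum\lambda_i\ge n\beta$, we have $\max_i\lambda_i\ge\beta$, which gives the lower bound.

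The gradient $Dw$ is injective on $E_0$, by convexity and \eqref{strict}. So $\nu$ is injective on $E_0$. It takes the value $(0,\dots,0,1)$ only at $\infty$, and so it is injective on $E$. Since $|X-(x,0)|\le2w$, the map $X$ extends continuously to $\overline E$ by $X(z)=(z,0)$ for $z\in\partial\Omega$.

Fix $x_0\in E$ and consider $h=\nu(x_0)\cdot X$ on $\overline E$. We claim that $x_0$ is its only maximum point. If $x_0\in E_0$ and $q=Dw(x_0)$, then for $z\in\partial\Omega$,
\[
h(z)=\frac{2\,(q\cdot z-w(z))}{1+|q|^2}<\frac{2\,(q\cdot x_0-w(x_0))}{1+|q|^2}=h(x_0).
\]
If $x_0=\infty$, then $h(z)=0<h(x_0)$. So every maximum point $x$ lies in $E$, and $\nu(x)=\pm\nu(x_0)$. The minus sign would make $x$ a strict local minimum, because $k_i>0$. Hence $x=x_0$, as claimed.

It follows that $X$ is injective and that $X(E)\subset\partial\K$, where $\K$ is the convex hull of $X(\overline E)$. Clearly $\K\cap\{t=0\}=\overline\Omega\times\{0\}$. The set $X(E)$ is open in $\partial\K\cap\H^{n+1}$ by invariance of domain, and it is closed there because $\overline E$ is compact. Since $\partial\K\cap\H^{n+1}$ is connected, it equals $X(E)$. Finally, $\nu$ is the outer normal of $\K$, by the claim.
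\end{proof}

\textbf{Existence.} Apply Lemma \ref{embedding} to the set $\C_f$ in \eqref{Cf}. By \eqref{kappa}, $\Sigma$ solves \eqref{plateau}. Since $\frac{\beta-1}{\beta+1}=\s$, it satisfies \eqref{estimate}.

On bounded subsets of $E_0$ we have $\lambda_i<|Dw|^2\le C$ and $\sum\lambda_i\ge n\beta$. Near $\infty$ the $\lambda_i$ are bounded by smoothness. So $\lambda$ stays in a compact subset of $\C_f$, and $\k$ stays in a compact subset of $U$. If $\s\ge0$, then $\nu^{n+1}>0$ on $\Sigma$. So $\Sigma$ is the graph of a smooth function $u$ over $\Omega$, and $k_i>0$ means $D^2u<0$.

\medskip
\textbf{Uniqueness.} Assume $0\in\Omega$, and let $\Sigma'$ be another solution, bounding $D'$. The dilates $s\Sigma$, $s>0$, satisfy the same equation. In $\H^{n+1}$ they are the level sets of
\[
\varrho(Z)=\inf\{s>0:\ Z\in s\K\}.
\]
The body $\K$ contains a half-ball centered at $0$, so $\varrho$ is continuous on $\{t\ge0\}$. It equals $1$ on $\Gamma$. Suppose that $\varrho\not\equiv1$ on the compact set $\overline{\Sigma'}$. Then it has a maximum $s>1$ or a minimum $s\in(0,1)$, attained at a point of $\Sigma'$. In the first case $D'\subset s\K$. In the second, the connected set $\{\varrho<s\}\cap\H^{n+1}$ meets $D'$ and avoids $\Sigma'$, so it lies in $D'$.

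In both cases $\Sigma'$ touches $s\Sigma$ from one side, with the same normal. At any point of contact the second fundamental forms are ordered. They are in fact equal, since $U$ is convex, $f_i>0$, and $f=\s$ on both hypersurfaces. Near such a point, the difference of the two local graphs satisfies a linear elliptic equation. By the strong maximum principle, the contact set is open in $s\Sigma$. It is also closed, so $s\Sigma\subset\Sigma'$. This gives $s\Gamma\subset\Gamma$, which is false.

Thus $\Sigma'\subset\Sigma$. Being open and closed in $\Sigma$, it equals $\Sigma$. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{corPk}]
Apply Theorem \ref{main} and Proposition \ref{examples}(a) to $f=P_k^{1/k}$ at level $\s^{1/k}$. Since all $\k_j<1$, monotonicity gives
\[
\s=P_k(\k)<P_k(1,\dots,1,\k_i)=\frac{n-k+k\k_i}{n}.
\]
This is the lower bound.

For sharpness, let $u_R$ be the solution over $(-1,1)\times(-R,R)^{n-1}$, $R>1$. By \eqref{estimate}, the gradients are uniformly bounded and the curvatures lie in a fixed compact subset of $\Gamma_k$. The dilation argument above shows that $u_R$ lies above the solution over the unit ball. By the Evans--Krylov theorem, a subsequence converges in $C^2_{\rm loc}$ to a bounded concave solution on the slab $(-1,1)\times\R^{n-1}$. Such a function depends only on $x_1$. At its maximum, $n-1$ principal curvatures equal $1$, so the remaining one equals $(n\s-n+k)/k$.
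\end{proof}

\begin{proof}[Proof of Corollary \ref{both}]
For the component $E$, apply Theorem \ref{conformal} to $\{\lambda\in\Gamma_k:P_k(\lambda)\ge1\}$. For the component $\Omega$, consider
\[
\C=\{\lambda\in\Gamma_n:\ P_k(1/\lambda_1,\dots,1/\lambda_n)\le1\}.
\]
The defining function is convex, and it tends to infinity at every point of $\partial\Gamma_n$. So $\C$ is elliptic, with $\beta=1$. Lemma \ref{embedding} gives a graph $\Sigma$ over $\Omega$ with $\nu^{n+1}>0$, $|\k_i|<1$, and
\[
P_k\Big(\frac{1-\k_1}{1+\k_1},\dots,\frac{1-\k_n}{1+\k_n}\Big)=1 .
\]

Write $\nu=(\nu',\nu^{n+1})$, and define $x^*\in\R^n$ and $v>0$ on $\Sigma$ by
\[
v=\frac{u}{1+\nu^{n+1}},\qquad (x^*,v)=X-v\nu .
\]
The normal component of the differential of the second identity gives
\begin{equation}\label{dv}
dv=-\frac{\nu'\cdot dx^*}{1+\nu^{n+1}}.
\end{equation}
Its tangential component is $dX-v\,d\nu$, whose eigenvalues with respect to $dX$ are $(1+\k_i)/(1+\nu^{n+1})>0$. Together these show that $x^*$ is a local diffeomorphism.

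The map $x^*$ extends continuously to $\overline\Sigma$, as the identity on $\Gamma$. Since it is open on $\Sigma$, nonconstant linear functions of $x^*$ attain their maxima only on $\Gamma$. So $x^*(\Sigma)\subset\Omega$. As a proper local diffeomorphism from the connected manifold $\Sigma$ to the convex domain $\Omega$, it is a diffeomorphism.

Regard $v$ as a function on $\Omega$. By \eqref{dv}, $Dv=-\nu'/(1+\nu^{n+1})$. So \eqref{Xnu}, applied to $v$, returns the hypersurface $\Sigma$ with the normal $-\nu$. By \eqref{kappa}, the eigenvalues of $B[v]$ are $(1-\k_i)/(1+\k_i)>0$. Hence $\lambda(B[v])\in\Gamma_k$ and $P_k(\lambda(B[v]))=1$. Finally, $|Dv|<1$ and $v\to0$ at $\partial\Omega$, so the metric $v^{-2}|dx|^2$ is complete.
\end{proof}

\end{document}
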